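\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\Lthree}{\mbox{\L}_3}
\newcommand{\two}{\mathbf{2}}

\title{Injectives in Residuated Algebras\\ via Essential Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Freytes' classification of the injectives
in sixteen varieties of residuated lattices and bounded hoops. In every
variety the obstruction to injectivity is the same: a subalgebra with
arbitrarily large essential extensions.
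\end{abstract}

\section*{Introduction}

The injective Boolean algebras are the complete ones \cite{Si}. Injectives
were later determined for three-valued \L ukasiewicz algebras
\cite{Mo,Cig}, for Heyting algebras \cite{BH} and for MV-algebras
\cite{Gl}. Freytes \cite{Fr} extended these results to the principal
varieties of residuated structures that arise in fuzzy logic. The aim of this
paper is to give a simpler proof of his classification. It consists of the
sixteen rows of \cite[Table~1]{Fr}, to which we add his statements on Heyting
algebras and on subvarieties of $\Pi\var{SMTL}$. The notation is explained in
\S1.

\begin{main}[Freytes]
The injectives in each variety of Table~1 are as stated there. Moreover, the
injectives in every nontrivial subvariety of $\Pi\var{SMTL}$ are exactly the
complete Boolean algebras.
\end{main}

The proof in \cite{Fr} first uses ultrapowers to find a least element in the
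radical of an absolute retract, once for dense elements and once more for
MTL-algebras. It then excludes this element by means of two kinds of test
algebras. The trivial cases take three separate arguments, and the
classifications of injective MV-algebras and of injective three-valued
\L ukasiewicz algebras are quoted.

We replace this with one observation: an injective algebra contains a copy of
every essential extension of each of its subalgebras, so these extensions are
bounded in size. There is then no need to look for a least element of the
radical. Any element of the radical other than $1$ leads to a subalgebra that
can be enlarged at will. The results of \cite{BH,Gl,Mo} mentioned above are
obtained along the way. The auxiliary theorems of \cite{Fr} on absolute
retracts and on general varieties are neither used nor reproved.

The observation itself is classical, as is its combination with compactness;
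see \cite{Day,Ta}. Freytes already uses a cardinality argument for $\var{WNM}$
and $\var{MTL}$ \cite[\S8]{Fr}, and we keep his chains for $\var{WNM}$. The
extension argument in Theorem~\ref{simpleinj} is a concrete form of
\cite[Theorem~2.4]{Fr}. Our contribution is to choose subalgebras for which the
cardinality argument settles all the other varieties as well.

In \S1 we fix notation and list the results that we quote. The bound on
essential extensions is proved in \S2 and applied to dense elements in \S3. In
\S4 we describe the semisimple injectives. The four parts of Table~1 are
established in \S5--\S8.

\section{Basic notions}

A {\bf residuated lattice} $\langle A,\land,\lor,\odot,\to,0,1\rangle$ is a
bounded lattice with a commutative monoid operation $\odot$, whose unit is the
top element $1$, such that
\[ x\odot y\le z \quad\mbox{iff}\quad x\le y\to z. \]
A {\bf bounded hoop} $\langle A,\odot,\to,0,1\rangle$ is described in the same
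way, except that the order need only be a bounded meet semilattice and
$x\land y=x\odot(x\to y)$ is required \cite{BF}. By an {\bf algebra} we mean a
structure of either kind, and $\V$ denotes a variety of such algebras. We write
$xy$ for $x\odot y$, $\neg x$ for $x\to0$ and $\neg x^n$ for $\neg(x^n)$, with
$x^0=1$. The varieties of Table~1 are defined by the following laws:
\[
\begin{array}{llll}
\mathrm{(Dis)} & x\land(y\lor z)=(x\land y)\lor(x\land z), &
\mathrm{(Inv)} & \neg\neg x=x,\\
\mathrm{(Pl)} & (x\to y)\lor(y\to x)=1, &
\mathrm{(S)} & x\land\neg x=0,\\
\mathrm{(W)} & \neg(xy)\lor((x\land y)\to xy)=1, &
\mathrm{(B)} & x(x\to y)=x\land y,\\
(\Pi) & \neg\neg z\odot(xz\to yz)\le x\to y, &
\mathrm{(G)} & xy=x\land y.
\end{array}
\]
Note that (G) implies (S), and that (Inv) implies $x\to y=\neg(x\odot\neg y)$.
A chain satisfies (Dis) and (Pl), and it satisfies (W) iff
$xy\in\{0,x\land y\}$ for all $x,y$.

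We denote by $R$ the MV-algebra on $[0,1]$ with $xy=\max(0,x+y-1)$ and
$x\to y=\min(1,1-x+y)$, and by $\two=\{0,1\}$ and $\Lthree=\{0,\frac12,1\}$ its
two smallest subalgebras.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Variety & Definition & Injectives\\ \hline\hline
$\var{RL}$ & residuated lattices & Trivial\\
$\var{DRL}$ & $\var{RL}$ + (Dis) & \\
$\var{GM}$ & $\var{RL}$ + (Inv) & \\
$\var{DGM}$ & $\var{GM}$ + (Dis) & \\
$\var{MTL}$ & $\var{RL}$ + (Pl) & \\
$\var{IMTL}$ & $\var{MTL}$ + (Inv) & \\
$\var{WNM}$ & $\var{MTL}$ + (W) & \\ \hline
$\var{SRL}$ & $\var{RL}$ + (S) & Complete Boolean algebras\\
$\var{SMTL}$ & $\var{MTL}$ + (S) & \\
$\var{H}$ & $\var{RL}$ + (G) & \\
$\var{HL}$ & $\var{BL}$ + (G) & \\
$\Pi\var{SMTL}$ & $\var{SMTL}$ + $(\Pi)$ & \\
$\var{PL}$ & $\Pi\var{SMTL}$ + (B) & \\ \hline
$\var{BL}$ & $\var{MTL}$ + (B) & Retracts of powers of $R$\\
$\var{MV}$ & $\var{BL}$ + (Inv) & \\
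$\var{BH}_0$ & bounded hoops & \\ \hline
$\var{NM}$ & $\var{WNM}$ + (Inv) & Complete Post algebras of order 3\\ \hline
\end{tabular}
\caption{The classification. An entry in the last column applies to its whole
block.}
\end{table}

An algebra $A\in\V$ is {\bf injective} in $\V$ iff, whenever $C$ is a
subalgebra of $B\in\V$, each homomorphism $C\to A$ extends to $B$. Products and
retracts of injectives are injective. A {\bf filter} is an upward closed
submonoid; it is proper iff it omits $0$. Congruences correspond to filters,
$x$ and $y$ being congruent modulo $F$ iff $x\to y,\,y\to x\in F$
\cite{BF,GJKO}. Hence a nontrivial algebra is simple iff every $x<1$ is
{\bf nilpotent}, i.e., $x^n=0$ for some $n$. The intersection of the maximal
proper filters of $A$ is denoted by $Rad(A)$. We call $A$ {\bf semisimple} iff
$Rad(A)=\{1\}$, that is, iff $A$ is a subdirect product of simple algebras.

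Besides the upward L\"owenheim--Skolem theorem, we quote the following standard
facts. The last two serve only to give the retracts of powers of $\two$ and
$\Lthree$ their usual names.
\begin{itemize}
\item[(F1)] Every MTL-algebra is a subdirect product of chains \cite{EG}. In
particular, simple MTL-algebras are chains.
\item[(F2)] A bounded hoop satisfying $(x\to y)\to y=(y\to x)\to x$ is an
MV-algebra, with this term as its join \cite{BF,CDM}.
\item[(F3)] Every simple MV-algebra embeds in $R$ \cite[Theorem~3.5.1]{CDM}.
\item[(F4)] The complete Boolean algebras are the retracts of powers of $\two$
\cite{Si,BD}.
\item[(F5)] In the present language, the {\bf Post algebras of order 3} are the
members of the variety generated by $\Lthree$ that have an element $c=\neg c$.
Up to isomorphism they are the algebras $P(B)=\{(p,q)\in B^2:p\le q\}$, where
$B$ is a Boolean algebra, the order is componentwise,
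$\neg(p,q)=(\neg q,\neg p)$ and
$(p,q)\odot(r,s)=(p\land r,(p\land s)\lor(q\land r))$ \cite{BD,Cig}.
\end{itemize}

\section{Injectives and essential extensions}

\begin{definition}
An algebra $B$ is an {\bf essential extension} of its subalgebra $C$ iff for
each $b<1$ in $B$ there are $c<1$ in $C$ and $n\ge1$ such that $b^n\le c$.
\end{definition}

\begin{lem}\label{bound}
Let $A$ be injective in $\V$ and let $C$ be a subalgebra of $A$. Then every
essential extension $B\in\V$ of $C$ embeds in $A$. In particular, $C$ does not
have arbitrarily large essential extensions in $\V$.
\end{lem}

\begin{proof}
Extend the inclusion $C\to A$ to $h:B\to A$. If $h(b)=1$ and $b^n\le c\in C$,
then $c=h(c)\ge h(b)^n=1$. So $h(b)=1$ only for $b=1$, and $h$ is one-to-one.
\end{proof}

\begin{coro}\label{coatom}
If $A$ is injective in $\V$, then $A$ has no infinite subalgebra $C$ such that
$C\setminus\{1\}$ has a greatest element.
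\end{coro}

\begin{proof}
Suppose $d$ is such an element. By the upward L\"owenheim--Skolem theorem, $C$
has arbitrarily large elementary extensions. They lie in $\V$, and they are
essential because they satisfy $\forall x\,(x=1\mbox{ or }x\le d)$. This
contradicts Lemma~\ref{bound}.
\end{proof}

\section{Dense elements}

An element $x$ is {\bf dense} iff $\neg x=0$. Since $\neg(xy)=x\to\neg y$, the
dense elements form a filter $Ds(A)$, which is proper when $A$ is nontrivial.
In particular $Ds(A)=\{1\}$ if $A$ is simple. The next lemma is known; its
second part rests on the Glivenko identity (cf.\ \cite{CT}).

\begin{lem}\label{nodense}
Suppose that $Ds(A)=\{1\}$.
\begin{enumerate}
\item If $A\in\var{SRL}$, then $A$ is a Boolean algebra.
\item If $A\in\var{BL}$ or $A\in\var{BH}_0$, then $A$ is an MV-algebra.
\end{enumerate}
\end{lem}

\begin{proof}
1) By (S), $\neg(x\lor\neg x)=\neg x\land\neg\neg x=0$, so $x\lor\neg x=1$.
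Multiplying by $x$ gives $x^2=x$, whence $x\land y=(x\land y)^2\le xy$. Thus $A$
is a Heyting algebra satisfying the law of excluded middle.

2) Let $y=\neg\neg x\to x$. From $\neg x\le y$ we get $\neg y\le\neg\neg x$,
and (B) gives $\neg\neg x\odot y=x$. Using (B) again,
\[ \neg y=\neg\neg x\odot(\neg\neg x\to\neg y)
=\neg\neg x\odot\neg(\neg\neg x\odot y)=\neg\neg x\odot\neg x=0. \]
Hence $y=1$, and (Inv) holds. Now for all $x,z$ the element
\[ (x\to z)\to z=\neg((\neg z\to\neg x)\odot\neg z)=\neg(\neg x\land\neg z) \]
is symmetric in $x$ and $z$, so (F2) applies.
\end{proof}

\begin{prop}\label{dense}
Let $\V$ be one of $\var{SRL}$, $\var{SMTL}$, $\var{H}$, $\var{HL}$,
$\var{BL}$, $\var{BH}_0$. If $A$ is injective in $\V$, then $Ds(A)=\{1\}$.
\end{prop}

\begin{proof}
Suppose that $D=Ds(A)\ne\{1\}$. Being a filter, $D$ is closed under the binary
operations. As $d\to0=0$ for $d\in D$, the set $C=\{0\}\cup D$ is a subalgebra
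of $A$.

Let $K$ be any chain with least element $0$, disjoint from $D$. We form the
usual ordinal sum $B=K\cup D$. That is, we place $K$ below $D$, keep the
operations of $D$, and for $x,y$ not both in $D$ we put
\[ xy=\min(x,y),\qquad
x\to y=\begin{cases}1&\mbox{if }x\le y,\\ y&\mbox{if }x>y.\end{cases} \]
A product with factors in $K$ equals the least of these factors, so $\odot$ is
associative. Consider the residuation law, $xy\le z$ iff $x\le y\to z$. If
$y,z\in D$, it is inherited from $A$ when $x\in D$, and both sides are true
when $x\in K$. If $y,z$ are not both in $D$, then either $y\le z$ and both
sides are true, or $z<y$, $z\in K$, and both sides say $x\le z$.

The algebra $B$ satisfies (S), since its nonzero elements are dense. Each of
(Pl), (B), (G) holds for pairs not both in $D$, and it holds for pairs in $D$
if it holds in $A$. Therefore $B\in\V$. Every $b<1$ in $B$ lies below or equals
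some element of $D\setminus\{1\}$, so $B$ is an essential extension of $C$.
Since $K$ can be arbitrarily large, this contradicts Lemma~\ref{bound}.
\end{proof}

\section{Injectives and simple algebras}

In this section $\V$ is one of the varieties listed below, and $I_\V\in\V$ is
the subalgebra of $R$ given by
\[ I_\V=\begin{cases}
\two&\mbox{if $\V$ is a nontrivial subvariety of }\var{SRL},\\
R&\mbox{if $\V$ is }\var{BL},\ \var{MV}\mbox{ or }\var{BH}_0,\\
\Lthree&\mbox{if }\V=\var{NM}.
\end{cases} \]

\begin{lem}\label{simple}
Every simple algebra in $\V$ embeds in $I_\V$.
\end{lem}

\begin{proof}
In the first two cases this follows from Lemma~\ref{nodense} and (F3). A simple
NM-algebra is a chain, so $x^2\in\{0,x\}$ for each $x$. If $x<1$, then $x$ is
nilpotent, so $x^2=0$, i.e., $x\le\neg x$. For $0<x<1$ the same applies to
$\neg x$, whence $x=\neg x$. A chain has at most one such element, so the
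algebra is $\two$ or $\Lthree$.
\end{proof}

\begin{theo}\label{simpleinj}
Every retract of a power of $I_\V$ is injective in $\V$, and every semisimple
injective in $\V$ is such a retract.
\end{theo}

\begin{proof}
We first recall why a homomorphism $\sigma$ from a subalgebra of $R$ into $R$
must be the inclusion. Given $x$, put $y=\neg x\to x$ if $x\le\neg x$, and
$y=x^2$ otherwise. In the first case $x,\sigma(x)\le\frac12$, so $y=2x$ and
$\sigma(y)=2\sigma(x)$. In the second case $x,\sigma(x)\ge\frac12$, so $y=2x-1$
and $\sigma(y)=2\sigma(x)-1$. Either way $\sigma(y)-y=2(\sigma(x)-x)$. Since
these differences are bounded, they are all zero.

Now let $C$ be a subalgebra of $B\in\V$ and let $f:C\to I_\V$ be a
homomorphism. The upward closure of $f^{-1}(1)$ is a proper filter of $B$, so it
lies in a maximal one, $M$. Embedding $B/M$ in $I_\V$ by Lemma~\ref{simple}, we
obtain $g:B\to I_\V$ with $f^{-1}(1)\subseteq g^{-1}(1)$. Thus $g|_C=\sigma f$
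for a homomorphism $\sigma:f(C)\to I_\V$. As $\sigma$ is the inclusion, $g$
extends $f$. So $I_\V$ is injective, and so are the retracts of its powers.

Finally, a semisimple $A\in\V$ embeds in a power of $I_\V$ by
Lemma~\ref{simple}. If $A$ is injective, its identity map extends to a
retraction of this power onto $A$.
\end{proof}

For these varieties it therefore remains to show that injectives are
semisimple. This is done in \S6--\S8.

\section{Injectives in $\var{RL}$, $\var{DRL}$, $\var{GM}$, $\var{DGM}$,
$\var{MTL}$, $\var{IMTL}$ and $\var{WNM}$}

Let $L$ be the chain formed by an arbitrary infinite ordinal followed by a
reversed copy of it. Exchanging the two copies is an order-reversing involution
$x\mapsto x'$. We write $0,1$ for the bounds of $L$, $a$ for the least element
above $0$, and $u=a'$ for the greatest element below $1$.

\begin{lem}\label{inv}
Let $\odot$ be a commutative monoid operation on $L$, with unit $1$, such that
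$xy=0$ iff $x\le y'$. Then $y\to z=(yz')'$ makes $L$ an IMTL-algebra in which
$\neg x=x'$.
\end{lem}

\begin{proof}
We have $xy\le z$ iff $xyz'=0$ iff $x\le(yz')'$.
\end{proof}

\begin{theo}\label{trivial}
The varieties $\var{RL}$, $\var{DRL}$, $\var{GM}$, $\var{DGM}$, $\var{MTL}$,
$\var{IMTL}$ and $\var{WNM}$ have no nontrivial injectives.
\end{theo}

\begin{proof}
Consider two products on $L$. Both have unit $1$, and for $x,y<1$ they are
given by
\[ \mbox{(i)}\quad xy=0,\qquad\qquad
\mbox{(ii)}\quad xy=\begin{cases}0&\mbox{if }x\le y',\\
a&\mbox{otherwise.}\end{cases} \]
Both are commutative. In both, $az=0$ for all $z<1$, because $a=u'\le z'$.
Hence any product of three elements below $1$ is $0$, however it is bracketed,
and both products are associative.

Product (i) is residuated: $x\to y$ is $1$ if $x\le y$, is $y$ if $x=1$, and is
$u$ otherwise. It gives a WNM-algebra. By Lemma~\ref{inv}, product (ii) gives an
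IMTL-chain, which belongs to each of the other six varieties.

In both algebras $x^3=0$ for all $x<1$, so they are essential extensions of
$\two$. Every nontrivial algebra contains $\two$, and $L$ can be arbitrarily
large. Lemma~\ref{bound} gives the result.
\end{proof}

\begin{rema}
The chains (i) are those of \cite[\S8]{Fr}, on a different order type. The
chains (ii) belong to the class of IMTL-chains studied in \cite{GT}, and we
claim no novelty for them.
\end{rema}

\section{Injectives in subvarieties of $\var{SRL}$}

\begin{theo}\label{boolean}
Let $\V$ be $\var{SRL}$, $\var{SMTL}$, $\var{H}$, $\var{HL}$, or a nontrivial
subvariety of $\Pi\var{SMTL}$, such as $\var{PL}$. The injectives in $\V$ are
exactly the complete Boolean algebras.
\end{theo}

\begin{proof}
Let $A$ be injective in $\V$. We claim that $Ds(A)=\{1\}$. For the first four
varieties this is Proposition~\ref{dense}. Let $\V\subseteq\Pi\var{SMTL}$ and
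suppose that $d<1$ is dense. Its powers are dense, so $(\Pi)$ with $x=1$,
$y=d^m$, $z=d^n$ gives $d^n\to d^{n+m}\le d^m$. The reverse inequality always
holds, so
\begin{equation}\label{cancel}
d^n\to d^{n+m}=d^m\qquad(n,m\ge0).
\end{equation}
The case $m=1$ shows that $d^{n+1}<d^n$. Thus $0<\dots<d^2<d<1$ is an infinite
subalgebra of $A$, contrary to Corollary~\ref{coatom}. This proves the claim.

By Lemma~\ref{nodense}, $A$ is Boolean, hence semisimple. The result follows
from Theorem~\ref{simpleinj} and (F4).
\end{proof}

\section{Injectives in BL-algebras, MV-algebras and bounded hoops}

\begin{lem}\label{rad}
Let $A$ be an MTL-algebra and $d\in Rad(A)$. Then $\neg d^n\le d^m$ for all
$n,m\ge0$. If $A$ satisfies {\rm(W)}, then also $d^2=d$.
\end{lem}

\begin{proof}
By (F1) it suffices to check this for the image $e$ of $d$ in a nontrivial
linearly ordered quotient of $A$. A maximal filter of the quotient pulls back to
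a maximal filter of $A$, so it contains $e$. Hence $e$ is not nilpotent. From
$e^me^n\ne0$ we get $e^m\not\le\neg e^n$, that is, $\neg e^n<e^m$. Under (W),
$e^2\ne0$ gives $e^2=e$.
\end{proof}

\begin{theo}\label{mv}
In each of $\var{BL}$, $\var{MV}$ and $\var{BH}_0$, the injectives are exactly
the retracts of powers of $R$.
\end{theo}

\begin{proof}
Let $A$ be injective in one of these varieties. Then $A$ is an MV-algebra; for
$\var{BL}$ and $\var{BH}_0$ this follows from Proposition~\ref{dense} and
Lemma~\ref{nodense}. By (Inv) and (B),
\[ x\to xy=\neg(x\odot(x\to\neg y))=\neg(x\land\neg y)=\neg x\lor y. \]
Suppose that $d\in Rad(A)$ and $d<1$. By Lemma~\ref{rad},
$d^n\to d^{n+m}=\neg d^n\lor d^m=d^m$. So (\ref{cancel}) holds again, and the
powers of $d$ are distinct. Let $C$ be the infinite chain
\[ 0<\neg d<\neg d^2<\dots<d^2<d<1. \]
It is closed under $\neg$. It is closed under $\odot$, because
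$\neg d^n\odot\neg d^m=0$ by Lemma~\ref{rad}, and
$d^n\odot\neg d^m=\neg(d^n\to d^m)\in C$ by (\ref{cancel}). By (Inv) it is then
closed under $\to$. So $C$ is a subalgebra of $A$ (a copy of Chang's algebra),
contrary to Corollary~\ref{coatom}. Hence $A$ is semisimple, and
Theorem~\ref{simpleinj} applies.
\end{proof}

\begin{rema}
Dense elements and the radical have to be treated separately here. Chang's
algebra is a BL-algebra with $Ds=\{1\}$ and $Rad\ne\{1\}$, so the equality
$Rad=Ds$ asserted for $\var{BL}$ in \cite[\S11]{Fr} does not hold in general.
As Theorem~\ref{mv} shows, the classification is not affected.
\end{rema}

\section{Injectives in NM-algebras}

\begin{theo}\label{nm}
The injectives in $\var{NM}$ are exactly the retracts of powers of $\Lthree$,
and these are the complete Post algebras of order $3$.
\end{theo}

\begin{proof}
Equip the chain $L$ of \S5 with Fodor's nilpotent minimum \cite{Fo}:
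\[ xy=\begin{cases}0&\mbox{if }x\le y',\\
x\land y&\mbox{otherwise.}\end{cases} \]
The relation $x>y'$ is symmetric, and $(xy)z$ equals $x\land y\land z$ if
$x,y,z$ are pairwise so related, and $0$ otherwise. Hence $\odot$ is
commutative and associative, and $L$ is an NM-algebra by Lemma~\ref{inv}. It is
an essential extension of its subalgebra $\{0,a,u,1\}$, because every $x<1$
satisfies $x\le u$.

Let $A$ be injective in $\var{NM}$, and suppose that $d\in Rad(A)$ and $d<1$. By
Lemma~\ref{rad}, $\neg d\le d$ and $d^2=d\ne0$, while
$\neg d\odot\neg d\le d\odot\neg d=0$. Also $\neg d\ne0$ by (Inv). So
$0<\neg d<d<1$ is a subalgebra of $A$ isomorphic to $\{0,a,u,1\}$. Since $L$ can
be arbitrarily large, this contradicts Lemma~\ref{bound}. Hence $A$ is
semisimple, and Theorem~\ref{simpleinj} gives the first assertion.

For the second we use (F5). A retract of $\Lthree^X$ is a complete lattice, and
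the image of the constant $\frac12$ is a fixed point of $\neg$. So it is a
complete Post algebra of order $3$. Conversely, let $P(B)$ be complete. The maps
$p\mapsto(p,p)$ and $(p,q)\mapsto p$ make $B$ an order retract of $P(B)$, so $B$
is complete. By (F4), $B$ is a retract of some $\two^X$. Applying the embedding
and the retraction componentwise shows that $P(B)$ is a retract of
$P(\two^X)\cong\Lthree^X$.
\end{proof}

Theorems \ref{trivial}, \ref{boolean}, \ref{mv} and \ref{nm} together prove the
Main Theorem.

\end{document}
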